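\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem*{res}{Result}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{expl}{Example}[section]
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathrm D}
\def\d{\mathrm d}
\def\S{\mathbb S}
\def\i{\mathrm i}
\def\eps{\varepsilon}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\trace}{tr}

\begin{document}
\title[Decay in anisotropic thermo-elasticity]{Decay in two-dimensional anisotropic thermo-elasticity:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
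This note gives a short proof of the $L^p$--$L^q$ decay estimates of Reissig and Wirth for
anisotropic thermo-elasticity in the plane. The energy identity and an elementary uniqueness
argument take the place of diagonalisation schemes and asymptotic expansions. If the coupling
has simple zeros, the proof needs neither characteristic roots nor non-degeneracy assumptions.
Zeros of higher order require in addition one scalar equation and van der Corput's lemma.
\end{abstract}

\maketitle

\section{The system under consideration}\label{sec:1}

In a heat-conducting elastic medium, waves lose energy because compression produces heat and
heat diffuses. A purely transversal wave escapes this mechanism. In an anisotropic medium such
waves usually exist in a few directions only, and these directions decide how fast solutions decay.
In the plane, decay rates were obtained by Borkenstein \cite{Bor} for cubic media, by Doll
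\cite{Doll} for rhombic media and by Reissig and Wirth \cite{RW} for general ones. Our aim is a
simpler proof of the general result.

The displacement $U$ and the temperature $\theta$ solve, for $t\ge0$ and $x\in\R^2$,
\begin{subequations}\label{eq:sys}
\begin{align}
  U_{tt}+A(\D)U+\gamma\nabla\theta&=0,\\
  \theta_t-\kappa\Delta\theta+\gamma\nabla\cdot U_t&=0,
\end{align}
\end{subequations}
with Schwartz data $(U,U_t,\theta)|_{t=0}=(U_1,U_2,\theta_0)$ and real constants $\kappa>0$,
$\gamma\ne0$. The elastic operator has the symbol $A(\xi)=|\xi|^2A(\eta)$, $\eta=\xi/|\xi|$.
Throughout we suppose that
\begin{description}
\item[(A1)] $A:\S^1\to\C^{2\times2}$ is real-analytic,
\item[(A2)] each $A(\eta)$ is self-adjoint and positive definite.
\end{description}
Let $\varkappa_j(\eta)$ be the eigenvalues of $A(\eta)$ and $r_j(\eta)$ orthonormal eigenvectors.
The results of \cite{RW} are stated in terms of the {\em coupling functions}
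$a_j(\eta)=r_j(\eta)\cdot\eta$. We work instead in the basis $\eta$,
$\eta^\perp=(-\eta_2,\eta_1)$, in which $A(\eta)$ becomes
\begin{equation}
  \mathcal A(\eta)=\begin{pmatrix}\alpha&b^*\\ b&\delta\end{pmatrix},\qquad
  b(\eta)=\eta^\perp\cdot A(\eta)\eta .
\end{equation}
A star denotes the complex conjugate or the adjoint. Since $|a_1|^2+|a_2|^2=1$,
\begin{equation}\label{eq:ba}
  |b|^2=|A\eta|^2-\alpha^2=\sum_j\varkappa_j^2|a_j|^2-\Big(\sum_j\varkappa_j|a_j|^2\Big)^2
  =(\varkappa_1-\varkappa_2)^2|a_1a_2|^2 .
\end{equation}
A direction $\bar\eta$ is {\em hyperbolic} if $b(\bar\eta)=0$ and {\em parabolic} otherwise. This
agrees with \cite{RW}, see the remark after Proposition~\ref{prop:point}. For hyperbolic $\bar\eta$
we write $\ell\in\{1,2,\dots,\infty\}$ for the vanishing order of $b$.

\begin{expl}
{\sl Rhombic} media have diagonal entries $A_{jj}=(\tau_j-\mu)\eta_j^2+\mu$ and off-diagonal
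entries $(\lambda+\mu)\eta_1\eta_2$. Hence
\[
  b=\eta_1\eta_2\big((\lambda+2\mu-\tau_1)\eta_1^2-(\lambda+2\mu-\tau_2)\eta_2^2\big).
\]
For {\sl cubic} media, $\tau_1=\tau_2\ne\lambda+2\mu$, there are eight zeros, all simple.
For {\sl isotropic} media, $\tau_1=\tau_2=\lambda+2\mu$, we have $b\equiv0$.
\end{expl}

In a hyperbolic direction $\bar\eta$ the eigenvalues of $A$ are $\alpha$ and $\delta$. The second
belongs to the transversal wave; we give it the index $j_0$. The two remaining assumptions of
\cite{RW} read there as
\begin{description}
\item[(A3)] $\varkappa_1\ne\varkappa_2$, that is, $\delta-\alpha\ne0$ at $\bar\eta$,
\item[(A4)] $\gamma^2\ne2\varkappa_{j_0}-\trace A$, that is, $\delta-\alpha\ne\gamma^2$ at $\bar\eta$.
\end{description}
Under (A3), formula \eqref{eq:ba} shows that $\ell$ is the vanishing order of $a_{j_0}$. Moreover,
$\omega(\xi)=|\xi|\sqrt{\varkappa_{j_0}(\eta)}$ is then analytic near $\bar\eta$. We let
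$\bar\gamma\ge2$ be the order of contact of the Fresnel curve $\{\omega(\xi)=1\}$ with its tangent
at $\bar\eta/\omega(\bar\eta)$.

With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\|f\|_{p,r}=\|\langle\D\rangle^rf\|_p$ we prove the
following statement.

\begin{res}
Assume (A1) and (A2), and let $n\ge2$. Suppose that in each hyperbolic direction either
$2\ell\le n$, or (A3) and (A4) hold and $\bar\gamma\le n$. Then
\begin{multline}\label{eq:main}
  \|U_t(t,\cdot)\|_q+\|\sqrt{A(\D)}U(t,\cdot)\|_q+\|\theta(t,\cdot)\|_q\\
  \lesssim(1+t)^{-\frac1n(\frac1p-\frac1q)}
  \big(\|U_1\|_{p,r+1}+\|U_2\|_{p,r}+\|\theta_0\|_{p,r}\big)
\end{multline}
whenever $1\le p\le2$, $1/p+1/q=1$ and $r>2(1/p-1/q)$.
\end{res}

The main result of \cite{RW} assumes (A1) to (A4) and simple zeros of the coupling functions. It is
contained in the case $\ell=1$, $n=2$, which is settled in Corollary~\ref{cor:main} without (A3) and
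(A4). The general case gives the exponent $1/\min(2\ell,\bar\gamma)$ of \cite{RW}. We also obtain
the micro-local statements \cite[Theorems 3.1, 3.5 and 3.6]{RW}, see Theorems~\ref{thm:simple}
and~\ref{thm:higher}.

The proof in \cite{RW} diagonalises a $5\times5$ symbol by one recursive scheme for small
frequencies and by another for large ones, and then differentiates the resulting expansions.
The extension to higher dimensions \cite{W3} follows the same route. Our proof rests on three
observations.
\begin{itemize}
\item Once the transversal displacement is multiplied by $b$, the temperature determines the
solution in {\em every} direction. Compactness then gives one bound for the propagator, valid for all
frequencies and directions (Section~\ref{sec:2.1}). This suffices for simple zeros.
\item The two weakly damped roots are smooth in $\eta$ and in $(1+\kappa|\xi|)^{-1}\in[0,1]$ after
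division by $|\xi|$. Assumptions (A3) and (A4) are what the implicit function theorem needs at the two
ends of this interval (Section~\ref{sec:2.2}).
\item If a cone is cut along straight lines rather than circles, van der Corput's lemma applies for
all $x$ at once (Section~\ref{sec:3.2}).
\end{itemize}

Several ingredients are known. The function $b$ was used by Wirth \cite{W2} to locate hyperbolic
directions. Pointwise bounds in Fourier space by energy methods go back to Shizuta and Kawashima
\cite{SK}. Beauchard and Zuazua \cite{BZ} connected them with Kalman's rank condition and allowed the
rate to degenerate in some directions. Their Lyapunov functionals, extended to diffusive systems in
\cite{Dan,AD}, are the closest earlier counterpart of Proposition~\ref{prop:point}. We avoid
constructing a functional by comparing with the undamped system, an argument due to Haraux
\cite{Har}. The dispersion relation \eqref{eq:disp}, which joins the isothermal to the isentropic wave
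speeds, is classical, cf.\ \cite{Chad}. Finally, the integration in Lemma~\ref{lem:mult} and the use of
van der Corput's lemma with the damping factor as amplitude are taken from \cite{RW}. No result of
these papers is needed in the proofs.

\section{Treatment of the transformed system}\label{sec:2}

Apply the Fourier transform in $x$ and fix $\xi\ne0$. Put
\[
  s=|\xi|t,\qquad k=\kappa|\xi|,\qquad |\xi|\hat U=u_1\eta+u_2\eta^\perp,\qquad
  \vartheta=\hat\theta,
\]
and let a prime denote $\partial_s$. Then $\hat U_t=u_1'\eta+u_2'\eta^\perp$, and \eqref{eq:sys}
turns into
\begin{equation}\label{eq:ode}
\begin{aligned}
  u_1''+\alpha u_1+b^*u_2+\i\gamma\vartheta&=0,\\
  u_2''+bu_1+\delta u_2&=0,\\
  \vartheta'+k\vartheta+\i\gamma u_1'&=0 .
\end{aligned}
\end{equation}
We collect the unknowns in $X=(u,u',\vartheta)\in\C^5$ and define the propagator $S(t,\xi)$ by
$X(|\xi|t)=S(t,\xi)X(0)$. By (A2) the energy
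$E(X)=|u'|^2+u^*\mathcal Au+|\vartheta|^2$ is equivalent to $|X|^2$, uniformly in $\eta$. Multiplying
the three equations by the conjugates of $u_1'$, $u_2'$, $\vartheta$ and adding real parts gives
\begin{equation}\label{eq:energy}
  E(X)'=-2k|\vartheta|^2 .
\end{equation}
Below, positive constants $c$, $C$ may change from line to line, but never depend on $t$ or $\xi$.

\subsection{A bound for the propagator}\label{sec:2.1}

The part of the energy which can be seen from the temperature is
\[
  Q(X)=|u_1|^2+|u_1'|^2+|\vartheta|^2+|b|^2\big(|u_2|^2+|u_2'|^2\big).
\]

\begin{lem}\label{lem:obs}
There is $c_0>0$ such that, for all $\eta\in\S^1$, every solution of \eqref{eq:ode} with $k=0$
satisfies $\int_0^1|\vartheta|^2\,\d s\ge c_0\,Q(X(0))$.
\end{lem}

\begin{proof}
Let $w=b^*u_2$ and $Y=(u_1,u_1',w,w',\vartheta)$. Then $Q(X)=|Y|^2$ and
\[
  u_1''+\alpha u_1+w+\i\gamma\vartheta=0,\qquad
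  w''+|b|^2u_1+\delta w=0,\qquad
  \vartheta'+\i\gamma u_1'=0 .
\]
Consider this system for arbitrary $\eta\in\S^1$ and arbitrary $Y(0)\in\C^5$, and suppose that
$\vartheta=0$ on $[0,1]$. By the third equation $u_1$ is constant. By the first, $w=-\alpha u_1$ is
constant too. The second now reads $(|b|^2-\alpha\delta)u_1=0$. As
$\alpha\delta-|b|^2=\det A(\eta)>0$, we get $Y=0$. So the continuous function
$(\eta,Y(0))\mapsto\int_0^1|\vartheta|^2\,\d s$ has a positive minimum $c_0$ on the compact set
$\S^1\times\{|Y(0)|=1\}$. The claim follows by homogeneity.
\end{proof}

\begin{prop}\label{prop:point}
Let $\beta\ge0$ and let $X$ be a solution of \eqref{eq:ode} with $Q(X(s))\ge\beta E(X(s))$ for all
$s\ge0$. Then
\begin{equation}\label{eq:beta}
  |X(|\xi|t)|\le Ce^{-ct\beta\min(1,|\xi|^2)}|X(0)|,
\end{equation}
where $c$ and $C$ depend only on $A$, $\gamma$ and $\kappa$. In particular,
\begin{equation}\label{eq:point}
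  |S(t,\xi)|\le Ce^{-ct|b(\eta)|^2\min(1,|\xi|^2)},\qquad t\ge0,\quad\xi\ne0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\tilde X$ be the solution for $k=0$ with $\tilde X(0)=X(0)$. By \eqref{eq:energy} the flow for
$k=0$ preserves the norm $E^{1/2}$. Treating $-k\vartheta$ as a source term, Duhamel's formula gives
\[
  |\vartheta(s)-\tilde\vartheta(s)|\le E\big(X(s)-\tilde X(s)\big)^{1/2}
  \le k\int_0^s|\vartheta|\le k\|\vartheta\|_{L^2(0,1)},\qquad 0\le s\le1 .
\]
Hence $\|\tilde\vartheta\|_{L^2(0,1)}\le(1+k)\|\vartheta\|_{L^2(0,1)}$. By \eqref{eq:energy} and
Lemma~\ref{lem:obs},
\[
  E(X(0))-E(X(1))=2k\|\vartheta\|_{L^2(0,1)}^2\ge\frac{2c_0k}{(1+k)^2}\,Q(X(0))\ge L\,E(X(0)),
  \qquad L=\frac{2c_0\beta k}{(1+k)^2}.
\]
Unless $X=0$, this forces $L\le1$. We repeat the argument on each interval $[j,j+1]$ and use that the
energy does not increase. The outcome is $E(X(s))\le e^{1-Ls}E(X(0))$. For $s=|\xi|t$ we have
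$Ls=2c_0\kappa\beta t|\xi|^2/(1+\kappa|\xi|)^2$, and \eqref{eq:beta} follows. Finally,
$Q\ge c|b|^2E$ on all of $\C^5$, which gives \eqref{eq:point}.
\end{proof}

\noindent
{\bf Remark.} Call $\nu$ a {\em characteristic root} if \eqref{eq:ode} has a non-zero solution
$e^{\i t\nu}X(0)$. These roots are the eigenvalues of the symbol $B(\xi)$ of \cite{RW}, where a
direction is called hyperbolic if one of them is real. If $b(\eta)\ne0$, there is no real root by
\eqref{eq:point}. If $b(\eta)=0$, the equation for $u_2$ decouples and has the roots
$\pm|\xi|\sqrt\delta$. So both notions of hyperbolic direction coincide.

\subsection{The weakly damped modes}\label{sec:2.2}

This subsection is used only in Section~\ref{sec:3.2}. We compactify the frequency axis by the
variable $\eps=(1+k)^{-1}$.

\begin{df}
Let $I\subseteq\S^1$ be a closed arc. A scalar or matrix-valued function of $\xi$ is {\em regular over
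$I$} if, for $\eta\in I$, it is given by a smooth function of $(\eta,\eps)\in I\times[0,1]$.
\end{df}

Regular functions are bounded. Examples are smooth functions of $\eta$ and the quotient
$|\xi|/\langle\xi\rangle=(1-\eps)(\kappa^2\eps^2+(1-\eps)^2)^{-1/2}$.

\begin{prop}\label{prop:modes}
Let $\bar\eta$ be a hyperbolic direction satisfying (A3) and (A4). Over a small closed arc $I$
centred at $\bar\eta$ there are characteristic roots $\nu_\pm(\xi)$ and regular functions $h_\pm$,
$N_\pm$, $P_\pm$, with $N_\pm\ge c$, such that
\begin{gather}
  \nu_\pm=\pm\omega(\xi)+|\xi|\,|b|^2h_\pm,\qquad
  \Im\nu_\pm=(1-\eps)^2|b|^2N_\pm,\label{eq:nu}\\
  \big|S(t,\xi)-e^{\i t\nu_+}P_+-e^{\i t\nu_-}P_-\big|\le Ce^{-ct\min(1,|\xi|^2)}.\label{eq:split}
\end{gather}
\end{prop}

\begin{proof}
{\it Step 1. A scalar equation.} The functions
\[
  g=\frac{\gamma}{\zeta-\i k}=\frac{\gamma\eps}{\eps\zeta-\i(1-\eps)},\qquad
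  G=\zeta^2-\alpha-\gamma\zeta g
\]
are smooth in $(\zeta,\eta,\eps)$ and holomorphic in $\zeta$ for $\Re\zeta\ne0$, $0\le\eps\le1$.
Let $\eta=\bar\eta$ and $\zeta=\pm\omega(\bar\eta)$, so that $\zeta^2=\delta$. Then $G=\delta-\alpha$
for $\eps=0$, $G=\delta-\alpha-\gamma^2$ for $\eps=1$, and $G$ is not real for $0<\eps<1$. By (A3),
(A4) and compactness, $G\ne0$ for all $\eps\in[0,1]$ and all $(\zeta,\eta)$ near
$(\pm\omega(\bar\eta),\bar\eta)$. There we consider the equation
\begin{equation}\label{eq:disp}
  \zeta^2-\delta=|b|^2/G .
\end{equation}
For $\eta=\bar\eta$ it reads $\zeta^2=\omega(\bar\eta)^2$, whatever $\eps$ is. The implicit function
theorem and the compactness of $[0,1]$ yield locally unique smooth solutions $\zeta_\pm$ on
$I\times[0,1]$, close to $\pm\omega(\bar\eta)$. We put $\nu_\pm=|\xi|\zeta_\pm$.

For $\eps=0$, \eqref{eq:disp} means $\det(\zeta^2-\mathcal A)=0$, so
$\zeta_\pm(\eta,0)=\pm\omega(\eta)$. Subtracting this instance of \eqref{eq:disp} from the general
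one gives
\[
  \big(\zeta_\pm\mp\omega(\eta)\big)\big(\zeta_\pm\pm\omega(\eta)\big)
  =|b|^2\Big(\frac1G-\frac1{\omega(\eta)^2-\alpha}\Big).
\]
The second factor on the left has no zeros, and the first formula in \eqref{eq:nu} follows.

\medskip\noindent
{\it Step 2. The modes.} For $\zeta=\zeta_\pm$ let $R_\pm\in\C^5$ be the regular vector with
components
\[
  u=(b^*/G,\,1),\qquad u'=\i\zeta u,\qquad\vartheta=-\i\zeta g\,b^*/G .
\]
Then $e^{\i\zeta s}R_\pm$ solves \eqref{eq:ode}: the three equations reduce to the definition of $G$,
to \eqref{eq:disp} and to the definition of $g$. So $\nu_\pm$ are characteristic roots. For this
solution \eqref{eq:energy} says $E(R_\pm)\Im\zeta=k|\zeta gb/G|^2$. We multiply by $|\xi|=k/\kappa$
and use $k\eps=1-\eps$. This gives the second formula in \eqref{eq:nu} with
\[
  N_\pm=\frac{\gamma^2|\zeta|^2}{\kappa\,|\eps\zeta-\i(1-\eps)|^2\,|G|^2E(R_\pm)},
\]
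which is smooth and positive on $I\times[0,1]$.

\medskip\noindent
{\it Step 3. The remainder.} Every solution of \eqref{eq:ode} satisfies
\begin{align*}
  (\partial_s-\i\zeta)(u_2'+\i\zeta u_2)&=(\zeta^2-\delta)u_2-bu_1,\\
  (\partial_s-\i\zeta)\big(u_1'+\i\zeta u_1-g(\vartheta+\i\gamma u_1)\big)&=Gu_1-b^*u_2 .
\end{align*}
For $\zeta=\zeta_\pm$ define a linear form with regular coefficients by
\begin{equation}\label{eq:Lambda}
  \Lambda_\pm X=u_2'+\i\zeta u_2+\frac bG\big(u_1'+\i\zeta u_1-g(\vartheta+\i\gamma u_1)\big).
\end{equation}
The two identities and \eqref{eq:disp} show that
$\Lambda_\pm X(s)=e^{\i\zeta_\pm s}\Lambda_\pm X(0)$. Since $\zeta_+\ne\zeta_-$, inserting the modes
of Step~2 gives $\Lambda_\pm R_\mp=0$. At $\bar\eta$ we have
$\Lambda_\pm R_\pm=\pm2\i\omega(\bar\eta)$ for all $\eps$. So, after shrinking $I$, the matrices
$P_\pm=R_\pm\Lambda_\pm/(\Lambda_\pm R_\pm)$ are regular. They satisfy
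$SP_\pm=e^{\i t\nu_\pm}P_\pm$, so the matrix in \eqref{eq:split} is $S(1-P_+-P_-)$.

A solution starting in the range of $1-P_+-P_-$ has $\Lambda_\pm X(s)=0$ for all $s$. By
\eqref{eq:Lambda} both $|u_2'+\i\zeta_\pm u_2|$ are then at most $C(|u_1|+|u_1'|+|\vartheta|)$. As
$|\zeta_+-\zeta_-|\ge c$, the same holds for $|u_2|$ and $|u_2'|$. Thus $Q(X(s))\ge cE(X(s))$, and
\eqref{eq:split} follows from \eqref{eq:beta}.
\end{proof}

\section{Decay estimates}\label{sec:3}

From now on $1\le p\le2$, $1/p+1/q=1$, $d=1/p-1/q$ and $r>2d$. The solution is obtained from the
data by a Fourier multiplier. Indeed, with $f=(\langle\D\rangle U_1,U_2,\theta_0)$,
\begin{equation}\label{eq:rep}
  \big(\hat U_t,\sqrt{A(\xi)}\hat U,\hat\theta\big)=m_1(\xi)S(t,\xi)m_2(\xi)\hat f(\xi).
\end{equation}
The matrices $m_1$, $m_2$ are built from $\eta$, $\sqrt{A(\eta)}$ and $|\xi|/\langle\xi\rangle$,
hence they are regular over $\S^1$. The norms on the right of \eqref{eq:main} are together equivalent
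to $\|f\|_{p,r}$.

\subsection{Coupling with simple zeros}\label{sec:3.1}

Here only the size of the multiplier matters.

\begin{lem}\label{lem:mult}
Let $I\subseteq\S^1$ be closed and let $\beta\ge0$ be real-analytic on $\S^1$. Suppose that
$T(t,\xi)$ vanishes for $\eta\notin I$ and that
$|T(t,\xi)|\le Ce^{-ct\beta(\eta)\min(1,|\xi|^2)}$. Then
$\|T(t,\D)f\|_q\lesssim F(t)\|f\|_{p,r}$, where
\begin{enumerate}
\item $F(t)=(1+t)^{-d/(2\ell)}$ if the zeros of $\beta$ in $I$ have order at most $2\ell$,
$1\le\ell<\infty$;
\item $F(t)=(1+t)^{-d}$ if $\beta$ has no zeros in $I$;
\item $F(t)=e^{-ct}$ if $\beta$ has no zeros in $I$ and $T$ vanishes on a fixed ball around $\xi=0$.
\end{enumerate}
If $T$ vanishes outside a fixed ball, $\|f\|_{p,r}$ may be replaced by $\|f\|_p$.
\end{lem}

\begin{proof}
The inequalities of Hausdorff--Young and H\"older give
\[
  \|T(t,\D)f\|_q\lesssim\|T\hat f\|_p
  \le\|\langle\xi\rangle^{-r}T\|_{1/d}\,\|\langle\xi\rangle^r\hat f\|_q
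  \lesssim\|\langle\xi\rangle^{-r}T\|_{1/d}\,\|f\|_{p,r}.
\]
Since $\langle\xi\rangle^{-r}\in L^{1/d}(\R^2)$, this settles (3) and the cases $d=0$ and $t\le1$.
Otherwise we use
\[
  \|\langle\xi\rangle^{-r}T\|_{1/d}^{1/d}\lesssim
  \int_0^\infty\int_Ie^{-ct\beta(\eta)\min(1,\rho^2)}\,\d\eta\;
  \langle\rho\rangle^{-r/d}\rho\,\d\rho .
\]
In case (2) this is at most $C\int_0^1e^{-ct\rho^2}\rho\,\d\rho+Ce^{-ct}\lesssim t^{-1}$. In case (1)
there are finitely many zeros, and $\beta(\eta)\gtrsim|\eta-\bar\eta|^{2\ell}$ near each zero
$\bar\eta$. So the inner integral is at most $C(t\min(1,\rho^2))^{-1/(2\ell)}$, and the double
integral is at most $Ct^{-1/(2\ell)}$. The weight was needed only for convergence at infinity,
which proves the last assertion.
\end{proof}

The micro-local estimates of \cite{RW} concern the vector $V$ given by
\[
  \hat V=\big(M^*(\D_t+\sqrt{A(\xi)})\hat U,\;M^*(\D_t-\sqrt{A(\xi)})\hat U,\;\hat\theta\big),
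  \qquad M=(r_1|r_2),\quad\D_t=-\i\partial_t,
\]
with initial value $V_0$. Let $\chi(\xi)$ be a smooth cut-off, equal to $0$ near the origin and to $1$
outside a ball. Let $P_{par}\in C^\infty(\S^1)$ vanish near the hyperbolic directions, and put
$P_{hyp}=1-P_{par}$.

\begin{thm}\label{thm:simple}
Assume (A1) and (A2), and let all zeros of $b$ be simple. Then
\begin{subequations}
\begin{align}
  \|\chi(\D)P_{par}(\D)V(t,\cdot)\|_q&\lesssim e^{-ct}\|V_0\|_{p,r},\\
  \|(1-\chi(\D))P_{par}(\D)V(t,\cdot)\|_q&\lesssim(1+t)^{-d}\|V_0\|_p,\\
  \|\chi(\D)P_{hyp}(\D)V(t,\cdot)\|_q&\lesssim(1+t)^{-d/2}\|V_0\|_{p,r},\\
  \|(1-\chi(\D))P_{hyp}(\D)V(t,\cdot)\|_q&\lesssim(1+t)^{-d/2}\|V_0\|_p .
\end{align}
\end{subequations}
\end{thm}

\begin{proof}
By the parallelogram law $|\hat V|^2=2E(X)-|\vartheta|^2$, which is equivalent to $|X|^2$. So the
propagator of $\hat V$ obeys \eqref{eq:point}. Multiply it by each of the four cut-offs and apply
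Lemma~\ref{lem:mult} with $\beta=|b|^2$.
\end{proof}

\begin{cor}\label{cor:main}
Under the same assumptions \eqref{eq:main} holds with $n=2$.
\end{cor}

\begin{proof}
By \eqref{eq:point}, Lemma~\ref{lem:mult}(1) applies to the multiplier in \eqref{eq:rep} with
$I=\S^1$, $\beta=|b|^2$ and $\ell=1$.
\end{proof}

\subsection{Coupling with zeros of higher order}\label{sec:3.2}

If $\bar\gamma<2\ell$, oscillation gives more decay than damping. We use van der Corput's lemma
\cite[p.~334]{Stein} in the following form. Let $\Phi$ and $\psi$ be smooth on a compact interval
$J$, with $\Phi$ real and $|\Phi^{(n)}|\ge L>0$ for some $n\ge2$. Then
\begin{equation}\label{eq:vdC}
  \Big|\int_Je^{\i\Phi}\psi\,\d y\Big|\le C_nL^{-1/n}\Big(\sup_J|\psi|+\int_J|\partial_y\psi|\,\d y\Big).
\end{equation}

\begin{thm}\label{thm:higher}
Let $\bar\eta$ be a hyperbolic direction satisfying (A3) and (A4), and let
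$n=\min(2\ell,\bar\gamma)$ be finite. Let $I$ be a sufficiently small closed arc centred at
$\bar\eta$. Let $T$ be one of the multipliers $e^{\i t\nu_\pm}m$ or $mS\tilde m$ for $\eta\in I$,
where $m$ and $\tilde m$ are regular over $I$, and let $T=0$ for $\eta\notin I$. Then
\begin{equation}
  \|T(t,\D)f\|_q\lesssim(1+t)^{-d/n}\|f\|_{p,r}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:split} and Lemma~\ref{lem:mult}(2) with $\beta=1$, it is enough to treat
$T=e^{\i t\nu}m$ with $\nu=\nu_\pm$. We take $I$ so small that $b$ has no other zero in it, unless
$b\equiv0$. If $n=2\ell$, Lemma~\ref{lem:mult}(1) applies, because
$\Im\nu\ge c|b|^2\min(1,|\xi|^2)$ by \eqref{eq:nu}. So let $n=\bar\gamma<2\ell$.

\medskip\noindent
{\it Step 1. Phase and amplitude.} Parametrise the cone over $I$ by
$\xi=\rho(\bar\eta+y\bar\eta^\perp)$ with $\rho>0$ and $|y|\le y_0$. Then
$\d\xi=\rho\,\d y\,\d\rho$, the direction $\eta$ depends only on $y$, and
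\begin{equation}\label{eq:deps}
  \partial_y\eps=-\eps(1-\eps)\frac y{1+y^2}.
\end{equation}
Hence all $y$-derivatives of a regular function are regular, and so bounded uniformly in $\rho$.

Put $\Omega(y)=\omega(\bar\eta+y\bar\eta^\perp)$. The Fresnel curve is $\rho=1/\Omega(y)$, and its
tangent at $y=0$ is the line $\rho=1/(\Omega(0)+y\Omega'(0))$. Their order of contact is therefore the
vanishing order of $\Omega(y)-\Omega(0)-y\Omega'(0)$, so that $\Omega^{(n)}(0)\ne0$. Now
$x\cdot\xi$ is affine in $y$, and $|b|^2$ vanishes to order $2\ell>n$. By \eqref{eq:nu},
\begin{equation}\label{eq:phase}
  \big|\partial_y^n(x\cdot\xi+t\Re\nu)\big|=t\rho\,\big|\Omega^{(n)}(0)+\mathcal O(y)\big|\ge ct\rho
\end{equation}
for all $x$ and $\rho$, provided $y_0$ is small. If $b\not\equiv0$, then \eqref{eq:nu} and
\eqref{eq:deps} also give $\partial_y\log\Im\nu=2\ell/y+\mathcal O(1)$, uniformly in $\rho$. If
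$b\equiv0$, then $\Im\nu=0$. In both cases, for small $y_0$, the function $\Im\nu\ge0$ is
non-increasing on $[-y_0,0]$ and non-decreasing on $[0,y_0]$.

\medskip\noindent
{\it Step 2. The kernel.} For $\sigma>0$ the operator $T(t,\D)e^{\sigma\Delta}$ is the convolution with
\[
  K_\sigma(t,x)=\frac1{(2\pi)^2}\int_0^\infty\int_{-y_0}^{y_0}
  e^{\i(x\cdot\xi+t\Re\nu)}\,e^{-t\Im\nu-\sigma|\xi|^2}\,m\;\d y\;\rho\,\d\rho .
\]
The second exponential is at most $e^{-\sigma\rho^2}$ and is monotone on either side of $y=0$. Its
total variation is thus at most $2e^{-\sigma\rho^2}$. Also, $m$ and $\partial_ym$ are bounded. By
\eqref{eq:vdC}, \eqref{eq:phase} and the trivial bound, the inner integral is
$\mathcal O\big(e^{-\sigma\rho^2}\min(1,(t\rho)^{-1/n})\big)$. Consequently
\[
  |K_\sigma(t,x)|\lesssim(1+t)^{-1/n}\int_0^\infty(1+\rho^{-1/n})e^{-\sigma\rho^2}\rho\,\d\rho
  \lesssim(1+t)^{-1/n}(1+\sigma^{-1}).
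\]
On $L^2$ the operator is bounded uniformly in $t$ and $\sigma$. By the Riesz--Thorin theorem its
$L^p$--$L^q$ norm is at most $C(1+t)^{-d/n}(1+\sigma^{-1})^d$. It remains to integrate this bound by
means of
\[
  \langle\D\rangle^{-r}=\frac1{\Gamma(r/2)}\int_0^\infty e^{\sigma\Delta}\,e^{-\sigma}\sigma^{r/2-1}\,\d\sigma .
\]
The resulting integral converges since $r/2>d$.
\end{proof}

\begin{proof}[Proof of the Result]
Every direction lies in the interior of an arc over which the multiplier in \eqref{eq:rep} yields at
least the rate $(1+t)^{-d/n}$. For parabolic directions this follows from \eqref{eq:point} and
Lemma~\ref{lem:mult}(2). For hyperbolic directions with $2\ell\le n$ it follows from \eqref{eq:point}
and Lemma~\ref{lem:mult}(1), and for the others from Theorem~\ref{thm:higher}. A finite smooth
partition of unity on $\S^1$ gives \eqref{eq:main}.
\end{proof}

\section{Concluding remarks}

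\noindent
{\bf 1.} For simple zeros the whole proof consists of Lemma~\ref{lem:obs},
Proposition~\ref{prop:point} and Lemma~\ref{lem:mult}. Multiple characteristic roots need no
attention, because we estimate the propagator and not its spectrum. Section~\ref{sec:2.1} uses only
that $A$ is continuous, self-adjoint and positive definite.

\medskip\noindent
{\bf 2.} Corollary~\ref{cor:main} applies to every anisotropic cubic medium satisfying (A2) and to every
$\gamma\ne0$, including the parameters excluded in \cite[Section~4]{W2} on account of (A3) and (A4).
Isotropic media with $\lambda+\mu>0$ are covered by the Result with $\ell=\infty$ and
$n=\bar\gamma=2$.

\medskip\noindent
{\bf 3.} The exponent in \eqref{eq:point} is optimal, up to the constant $c$, near every hyperbolic
direction satisfying (A3) and (A4). Indeed, $e^{\i t\nu_\pm}$ are eigenvalues of $S(t,\xi)$, and
$\Im\nu_\pm$ is comparable to $|b|^2\min(1,|\xi|^2)$ by \eqref{eq:nu}.

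\medskip\noindent
{\bf 4.} Once $\omega$ is defined, (A3) and (A4) enter at a single place: they say that $G\ne0$ for
$\eps=0$ and for $\eps=1$. We do not decide here whether the exponent $1/\bar\gamma$ persists in
directions with $\bar\gamma<2\ell$ where one of them fails. The exponent $1/(2\ell)$ holds there in any
case.

\end{document}
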